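\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\dens}{dens}

\title{Separable quotients and omitting types without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the separable quotient theorem of Ben Yaacov and Iovino is
false as stated, and give a short proof of its whole conclusion under a
necessary and sufficient hypothesis. We also give a short proof of their
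omitting types theorem, whose statement needs no change.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we revisit two results that Ben Yaacov and
Iovino~\cite{BYI} derive from model theoretic forcing: an omitting types
theorem for infinitary continuous logic, and an application to quotients
of Banach spaces. References to~\cite{BYI} are to the arXiv version.

The application was motivated by the Separable Quotient Problem, whose
independence from ZFC, relative to a measurable cardinal, has recently
been announced~\cite{OpenAI}. Say that a surjective operator
$T\colon X\to Y$ has \emph{property}~(S) if for each countable
$D\subseteq X$ there are a separable closed subspace $X_0\supseteq D$ of
$X$ and a surjective operator $\hat T\colon\hat X\to\hat Y$ such that
\begin{enumerate}
\item the density character of $\hat X$ is $\omega_1$,
\item the space $\hat Y$ is separable,
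\item $(X_0,T(X_0),T|_{X_0})$ is an elementary substructure of both
$(X,Y,T)$ and $(\hat X,\hat Y,\hat T)$; in particular,
$(X,Y,T)\equiv(\hat X,\hat Y,\hat T)$.
\end{enumerate}
Theorem~5.4 of~\cite{BYI} asserts that (S) holds whenever $\ker T$ is
infinite dimensional. \emph{This assertion is false, so we cannot prove it
as printed.} The operator
\[
T\colon\ell_2\oplus_1\ell_2\to\ell_2,\qquad T(u,v)=u+\tfrac12v,
\]
is not elementarily equivalent to any operator with nonseparable domain
and separable range (Proposition~\ref{P:counterexample}). We have not
found this error recorded in the literature.

We prove the strongest possible correction
(Theorem~\ref{T:quotient}): $T$ has property~(S) if and only if some model
of the theory of $(X,Y,T)$ has a proper elementary extension with the same
range space. This is the case, for instance, if $X$ has larger density
character than $Y$. The hypothesis on the kernel does yield (S) with
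elementarity restricted to formulas with one block of quantifiers
(Proposition~\ref{P:existential}), and the counterexample shows that it
does not suffice for two blocks.

The closest earlier result is due to Eagle~\cite[Section~5]{Eagle}, who
obtains an elementarily equivalent surjection satisfying (i) and (ii) when
$X$ has larger density character than $Y$. His argument goes through an
infinitary omitting types theorem and a version of Keisler's two-cardinal
theorem; it also covers infinitary fragments, which ours does not. We use
instead the back-and-forth idea of Vaught's two-cardinal
theorem~\cite{MV}. That theorem was carried over to continuous logic by
Noquez~\cite{Noquez} and Hanson~\cite[Proposition~3.3]{Hanson}, and
Theorem~\ref{T:two-cardinal} below is a variant of their results. Our
contribution to it is a shorter proof, which takes place inside one
ultrapower. A single closure property of a single countable set replaces
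the language of pairs, the relativized formulas, the compactness arguments
and the chain of pairs of~\cite[Section~3]{Noquez}. No forcing, omitting
of types or infinitary logic is needed.

The omitting types theorem \cite[Corollary~4.7]{BYI}, which is modeled on
Keisler's~\cite{Keisler}, is correct, and we prove it in full. Related
theorems have been proved by Baire category arguments in~\cite{Eagle}
and~\cite{ADI}. We use Henkin's method of witnesses~\cite{Henkin}, and
find the model inside an ultraproduct. This removes the need for a forcing
relation, a space of models or a term model.

Section~\ref{S:prelim} lists the standard facts that we use.
Section~\ref{S:omitting} treats omitting types, and nothing later depends
on it. Section~\ref{S:two-cardinal} contains the two-cardinal
construction, and Section~\ref{S:quotients} the results on operators.

\section{Preliminaries}
\label{S:prelim}

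We work in continuous logic as presented in~\cite{BBHU}. Signatures are
countable and may have several sorts, and structures are complete. Outside
Section~\ref{S:omitting}, all formulas are finitary. The density character
$\dens$ is always taken to be at least $\omega$. We fix a nonprincipal
ultrafilter $\cU$ on $\omega$ and write $M^*$ for the ultrapower of $M$
by~$\cU$.

A map between subsets of structures is \emph{elementary} if it preserves
sorts and the values of all formulas. Such a map is isometric, and extends
to an elementary map on the closure of its domain. For finite tuples,
$\bar b\equiv\bar c$ means that $\bar b\mapsto\bar c$ is elementary.

The only model theory that we need is the following; see
\cite[Sections~4, 5 and~7]{BBHU}.

\begin{fact}
\label{F:basic}
Let $M$ and $N$ be structures.
\begin{enumerate}
\item\label{F:LS} (L\"owenheim--Skolem) Every $A\subseteq N$ is contained
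in an elementary substructure of density character at most $|A|+\omega$.
\item\label{F:chain} (Tarski--Vaught) The closure of the union of a chain
of elementary substructures of $N$ is an elementary substructure of $N$.
\item\label{F:Los} (\L o\'s) $M\prec M^*$, and $M\prec N$ implies
$M^*\prec N^*$.
\item\label{F:sat} ($\omega_1$-saturation) If $M\equiv N$ and
$A\subseteq B\subseteq N$ are countable, possibly empty, then every
elementary map $A\to M^*$ extends to an elementary map $B\to M^*$.
\end{enumerate}
\end{fact}

\section{Omitting Types}
\label{S:omitting}

In this section $\cL$ is one-sorted. As in~\cite{BYI}, the formulas of
$\cL_{\omega_1,\omega}$ are generated from the atomic ones by the
continuous connectives $1-t$, $t/2$ and $\min(s+t,1)$, the quantifier
$\inf_x$, and countable infima $\bigwedge\Phi$. The members of $\Phi$ must
have finitely many free variables in all and a common modulus of uniform
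continuity. Thus every formula is uniformly continuous.

Let $\Sigma$ be a countable set of such formulas that includes the atomic
ones and the subformulas of its members. Let $C$ be a countably infinite
set of new constants, and let $\Sigma(C)$ be the set of sentences obtained
from members of $\Sigma$ by substituting constants from $C$ for the free
variables. Fix a nonempty class $\cM$ of $\cL$-structures.

Let $p$ be a finite set of inequalities $\sigma<r$ with
$\sigma\in\Sigma(C)$ and $r\in\mathbb R$. A \emph{realization} of $p$ is
an expansion to $\cL\cup C$ of a member of $\cM$ in which these
inequalities hold. We call $p$ a \emph{piece} if it has a realization.

\begin{theorem}[{\cite[Corollary~4.7]{BYI}}]
\label{T:omitting}
For each $n<\omega$, let $r_n$ be a real number and let
\[
\psi_n(\bar x_n)=\bigwedge_{k<\omega}\ \inf_{\bar y_{n,k}}\
\max_{1\le\nu\le j(n,k)}\sigma_{n,k,\nu}(\bar x_n,\bar y_{n,k})
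\]
be a formula of $\cL_{\omega_1,\omega}$, with all
$\sigma_{n,k,\nu}\in\Sigma$. Suppose that for every piece $p$, every $n$
and every tuple $\bar c$ from $C$ of the length of $\bar x_n$, some
realization of $p$ satisfies $\psi_n(\bar c)<r_n$. Then there is an
$(\cL\cup C)$-structure $M$ in which the constants from $C$ are dense and
$\sup_{\bar x_n}\psi_n\le r_n$ for all $n$.
\end{theorem}

\begin{proof}
The \emph{instances} of a sentence $\inf_x\varphi(x)$ are the sentences
$\varphi(c)$ for $c\in C$, and those of $\bigwedge\Phi$ are the members of
$\Phi$. Let $\Theta$ consist of the sentences of these two forms in
$\Sigma(C)$, together with the sentences $\inf_xd(\tau,x)$ for closed terms
$\tau$. All their instances lie in $\Sigma(C)$. Consider the following
countably many requirements on a piece $p$.
\begin{itemize}
\item[(a)] (For $\theta\in\Theta$ and rational $\epsilon>0$.) There is an
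instance $\theta'$ of $\theta$ such that $\theta'\le\theta+\epsilon$ in all
realizations of $p$.
\item[(b)] (For $n$ and $\bar c$.) There are $k$ and $\bar d$ such that
$p$ contains the inequalities $\sigma_{n,k,\nu}(\bar c,\bar d)<r_n$ for all
$\nu$.
\end{itemize}
A requirement that is met stays met when $p$ is enlarged, and any given
one can be met by enlarging $p$. For~(a), let $m$ be the infimum of the
values of $\theta$ in realizations of $p$, and take a realization in which
$\theta<m+\epsilon$. After reinterpreting an unused constant if necessary,
it satisfies $\theta'<m+\epsilon$ for some instance $\theta'$; add this
inequality to $p$. For~(b), take a realization of $p$ in which
$\psi_n(\bar c)<r_n$, choose $k$ and witnesses accordingly, and name the
witnesses by unused constants $\bar d$.

Hence there are pieces $\varnothing=p_0\subseteq p_1\subseteq\cdots$ that
eventually meet each requirement. Let $K_i$ realize $p_i$, let $K$ be the
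ultraproduct of the $K_i$ by $\cU$, and put
$\ell(\sigma)=\lim_{i\to\cU}\sigma^{K_i}$ for each sentence $\sigma$. Since
a sentence is never larger than its instances, (a) gives
\begin{equation}
\label{E:instances}
\ell(\theta)=\inf\{\ell(\theta')\mid\theta'\text{ is an instance of }\theta\}
\qquad(\theta\in\Theta).
\end{equation}
Let $M$ be the closure of $\{c^K\mid c\in C\}$. Applied to
$\inf_xd(\tau,x)$, equation~\eqref{E:instances} shows that $\tau^K\in M$ for
each closed term $\tau$. By continuity, $M$ is a substructure of $K$.

We claim that $\sigma^M=\ell(\sigma)$ for all $\sigma\in\Sigma(C)$. For
atomic $\sigma$ this is the definition of $K$, and the finitary
connectives commute with limits. If $\sigma\in\Theta$, then $\sigma^M$ is
the infimum of the values of its instances in $M$, because the constants
are dense; so the claim follows by induction from~\eqref{E:instances}.
Now (b) yields $\psi_n(\bar c)^M\le r_n$ for all $n$ and $\bar c$, and
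density and continuity finish the proof.
\end{proof}

\section{A Two-Cardinal Construction}
\label{S:two-cardinal}

Fix a set $\cY$ of sorts. For a subset $A$ of a structure, let $A_\cY$
denote the part of $A$ that lies in these sorts.

\begin{theorem}
\label{T:two-cardinal}
Suppose that $M\prec N$, $M\ne N$ and $M_\cY=N_\cY$. Then every separable
$M_0\prec N^*$ is contained in some $\hat M\prec N^*$ such that $\hat M$
has density character $\omega_1$ and $\hat M_\cY$ is separable.
\end{theorem}

\begin{proof}
Fix $e\in N\setminus M$. As $M$ is complete, $\delta=d(e,M)>0$. We have
$M^*\prec N^*$, $M^*_\cY=N^*_\cY$ and $d(e,M^*)\ge\delta$.

\emph{Step 1.} Choose a countable set $B\subseteq N^*$ with $e\in B$ and
$M_0\subseteq\overline B\prec N^*$ that has the following property.
\begin{itemize}
\item[(H)] If $\bar b\equiv\bar c$ are finite, possibly empty, tuples from
$B$ and $b'\in B$, then $\bar bb'\equiv\bar cc'$ for some $c'\in B$. If
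$\bar c$ lies in $M^*$, then $c'$ can be taken in $B\cap M^*$.
\end{itemize}
To do so, start from $e$ and a countable dense subset of $M_0$, and
alternate two operations $\omega$ times. First add the countably many
elements $c'$ that (H) demands; they exist by
Fact~\ref{F:basic}(\ref{F:sat}), applied to $N^*$ or to $M^*$. Then enlarge
the result to a countable dense subset of an elementary substructure, by
Fact~\ref{F:basic}(\ref{F:LS}). The union is as required, by
Fact~\ref{F:basic}(\ref{F:chain}).

Put $A=B\cap M^*$. Then $A_\cY=B_\cY$ and $d(e,A)\ge\delta$.

\emph{Step 2.} Call $E\subseteq N^*$ a \emph{copy} if there is an
elementary bijection $B\to E$. We claim that $A$ is a copy, and that so is
the union of any nonempty countable chain of copies. Consider this
property of a set $E$.
\begin{itemize}
\item[(BF)] If $\bar b$ is from $B$, $\bar c$ is from $E$ and
$\bar b\equiv\bar c$, then for each $b'\in B$ there is $c'\in E$, and for
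each $c'\in E$ there is $b'\in B$, such that $\bar bb'\equiv\bar cc'$.
\end{itemize}
By (H), both $A$ and $B$ satisfy (BF); hence so does every copy. The
property passes to unions of chains, since it involves only finitely many
elements of $E$ at a time. Finally, a countable set satisfying (BF) is a
copy, by going back and forth from the empty tuples. This proves the
claim.

\emph{Step 3.} Define an increasing chain of copies
$(E_\alpha)_{\alpha<\omega_1}$, with $E_0=B$ and with unions at limit
stages. Given $E_\alpha$, there is an elementary bijection
$A\to E_\alpha$, since both sets are copies. Extend it to an elementary
map $g_\alpha\colon B\to N^*$ by Fact~\ref{F:basic}(\ref{F:sat}), and put
$E_{\alpha+1}=g_\alpha(B)$. Then
\[
(E_{\alpha+1})_\cY=g_\alpha(A_\cY)=(E_\alpha)_\cY
\quad\text{and}\quad
d(g_\alpha(e),E_\alpha)=d(e,A)\ge\delta.
\]
Let $\hat M$ be the closure of $\bigcup_{\alpha<\omega_1}E_\alpha$. Each
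$\overline{E_\alpha}$ is an elementary image of $\overline B$, hence an
elementary substructure of $N^*$. So $M_0\subseteq\hat M\prec N^*$ by
Fact~\ref{F:basic}(\ref{F:chain}). The countable set $B_\cY$ is dense in
$\hat M_\cY$. The structure $\hat M$ has a dense subset of size at most
$\omega_1$, and the $\omega_1$ points $g_\alpha(e)$ are at mutual distance
at least $\delta$.
\end{proof}

\section{Application: Separable Quotients}
\label{S:quotients}

Banach spaces are real, and operators are bounded and linear. Following
\cite[Section~5]{BYI}, we view a \emph{triple} $(X,Y,T)$ as a structure
whose sorts are the balls $B_X(r)$ and $B_Y(r)$ of rational radius, with
symbols for the inclusions, the linear operations, the norms and $T$.
Ultrapowers and elementary substructures of triples are again triples. We
use linear combinations of norms freely as formulas; after rescaling into
$[0,1]$ they are uniform limits of formulas, which is all that we need.

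We include a proof of the following, which is
\cite[Proposition~5.1]{BYI}.

\begin{lemma}
\label{L:onto}
If $(X,Y,T)\equiv(X',Y',T')$ and $T$ is surjective, then so is $T'$.
\end{lemma}

\begin{proof}
By the Open Mapping Theorem, there is $n$ such that
\[
\sup_{y\in B_Y(1)}\ \inf_{x\in B_X(n)}\|y-Tx\|=0.
\]
The same then holds for $T'$. So for each $y\in Y'$ there is $x\in X'$
with $\|x\|\le n\|y\|$ and $\|y-T'x\|\le\frac12\|y\|$. Repeating this with
the remainder, and summing the resulting series, gives a preimage of $y$.
\end{proof}

Here is the counterexample. The idea is that the norm and the operator
together define the projection onto the first summand, so that each vector
of the domain is determined by two vectors of the range.

\begin{proposition}
\label{P:counterexample}
Let $Y$ be any infinite dimensional Banach space, let $X=Y\oplus_1Y$, and
let $T(u,v)=u+\frac12v$. Then $T$ is surjective and has infinite
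dimensional kernel. However, if $(\hat X,\hat Y,\hat T)\equiv(X,Y,T)$ and
$\hat Y$ is separable, then $\hat X$ is separable.
\end{proposition}

\begin{proof}
Clearly $T$ is surjective, $\|T\|=1$ and
$\ker T=\{(u,-2u)\mid u\in Y\}$. Let $P(u,v)=(u,0)$. With all variables
ranging over $B_X(1)$, define
\begin{align*}
\varphi(x,z)&=\|x-z\|+4\bigl(\|z\|-\|Tz\|\bigr),\\
\psi(x,z)&=\varphi(x,z)-\inf_w\varphi(x,w).
\end{align*}
If $x=(u,v)$ and $z=(s,t)$, then $\|z\|-\|Tz\|\ge\frac12\|t\|$, and so
\[
\varphi(x,z)\ge\|u-s\|+\|v-t\|+2\|t\|\ge\|v\|+\|z-Px\|.
\]
As $\varphi(x,Px)=\|v\|$, it follows that $\|z-Px\|\le\psi(x,z)$.
Moreover, $u=TPx$ and $v=2(Tx-TPx)$, so $\|x\|\le2\|Tx\|+3\|TPx\|$ for
every $x\in X$. Applying this to $x-x'$, we obtain
\begin{equation}
\label{E:obstruction}
\|x-x'\|\le2\|Tx-Tx'\|+3\|Tz-Tz'\|+3\psi(x,z)+3\psi(x',z')
\end{equation}
for all $x,x',z,z'\in B_X(1)$. This is a condition in the theory of
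$(X,Y,T)$, so it holds in $(\hat X,\hat Y,\hat T)$ as well.

Suppose that $\hat X$ is nonseparable. By Riesz's lemma, its unit ball
contains vectors $x_i$ $(i<\omega_1)$ at mutual distance at least
$\frac12$. By the definition of $\psi$, there are $z_i$ in that ball with
$\psi(x_i,z_i)<\frac1{24}$. Then~\eqref{E:obstruction} gives
\[
2\|\hat Tx_i-\hat Tx_j\|+3\|\hat Tz_i-\hat Tz_j\|>\tfrac14\qquad(i\ne j).
\]
Hence $\hat Y\times\hat Y$, and therefore $\hat Y$, is nonseparable.
\end{proof}

In prenex form, condition~\eqref{E:obstruction} has one block of $\sup$'s
followed by one block of $\inf$'s. If only one block is allowed, the
original hypothesis is enough.

\begin{proposition}
\label{P:existential}
Let $T\colon X\to Y$ be surjective with infinite dimensional kernel, and
let $D\subseteq X$ be countable. There are a separable
$M_0=(X_0,Y_0,T_0)\prec(X,Y,T)$ with $D\subseteq X_0$, and an extension
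$\hat M=(\hat X,Y_0,\hat T)$ of $M_0$, such that $T_0$ and $\hat T$ are
surjective, $\dens\hat X=\omega_1$, and every sentence
$\inf_{\bar x}\chi(\bar x,\bar a)$, with $\chi$ quantifier-free and
$\bar a$ from $M_0$, has the same value in $M_0$ and in $\hat M$.
\end{proposition}

\begin{proof}
Take a $\frac12$-separated sequence $(k_n)$ in the unit ball of $\ker T$,
and a separable $M_0\prec(X,Y,T)$ containing it and $D$. By
Lemma~\ref{L:onto}, $T_0$ is surjective. The sequences
$(k_{\lfloor tn\rfloor})_{n<\omega}$, for real $t>0$, represent
$\frac12$-separated vectors in the kernel of the operator of $M_0^*$. Let
$\hat X$ be the closed span of $X_0$ and $\omega_1$ of these vectors, and
let $\hat T$ be the restriction of that operator to $\hat X$. Its range is
$Y_0$. The last assertion holds because
$M_0\subseteq\hat M\subseteq M_0^*$ and $M_0\prec M_0^*$.
\end{proof}

We can now give the correct form of \cite[Theorem~5.4]{BYI}.

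\begin{theorem}
\label{T:quotient}
For a surjective operator $T\colon X\to Y$, the following are equivalent.
\begin{enumerate}
\item $T$ has property \textup{(S)}.
\item Some triple $(X',Y',T')\equiv(X,Y,T)$ satisfies
$\dens X'>\dens Y'$.
\item There are triples $(X'',Y',T'')\prec(X',Y',T')$, both elementarily
equivalent to $(X,Y,T)$, with $X''\ne X'$.
\end{enumerate}
In particular, \textup{(S)} holds whenever $\dens X>\dens Y$.
\end{theorem}

\begin{proof}
That (i) implies (ii) is immediate. Given (ii),
Fact~\ref{F:basic}(\ref{F:LS}) yields an elementary substructure of
$(X',Y',T')$ that has density character $\dens Y'$ and contains a dense
subset of each ball of $Y'$. It contains all of $Y'$, being complete, but
not all of $X'$. This proves (iii).

Assume (iii), and call the two triples $M\prec N$. Given a countable
$D\subseteq X$, take a separable $M_0=(X_0,Y_0,T_0)\prec(X,Y,T)$ with
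$D\subseteq X_0$. By Fact~\ref{F:basic}(\ref{F:sat}), applied to a countable
dense subset of $M_0$, we may identify $M_0$ with an elementary
substructure of $N^*$. Apply Theorem~\ref{T:two-cardinal}, with $\cY$ the
set of sorts of the range space. We get a triple
$\hat M=(\hat X,\hat Y,\hat T)\prec N^*$ containing $M_0$, with $\hat Y$
separable and $\dens\hat X=\omega_1$. Since both $M_0$ and $\hat M$ are
elementary in $N^*$, we have $M_0\prec\hat M$. By Lemma~\ref{L:onto},
$\hat T$ is surjective and $Y_0=T(X_0)$.
\end{proof}

\begin{remark}
Any operator that satisfies the conclusion of \cite[Theorem~5.4]{BYI},
even without its clause about $X_0$, satisfies (ii). So the hypothesis of
Theorem~\ref{T:quotient} cannot be weakened. The theorem also locates the
gap in the original proof. The iteration at its end enlarges the domain
while keeping the span of a fixed sequence dense in the range. Such a step
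produces a pair as in (iii), and for the operator of
Proposition~\ref{P:counterexample} no such pair exists.
\end{remark}

\end{document}
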